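\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\NTP}{\textup{NTP}_2}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Id}{Id}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

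\begin{document}

\title{Definably complete fields of finite dp-rank are o-minimal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a definably complete expansion of an ordered field is o-minimal if and only if it has finite dp-rank, and if and only if it is NIP and has the exchange property. In particular, an expansion of the real field has dp-rank one or infinite dp-rank. This answers a question of Dolich and Goodrick. Under the weaker hypothesis of finite burden, we show that the graph of every definable function is covered by finitely many graphs of functions from an o-minimal reduct. The same method shows that in rosy $\NTP$ theories with o-minimal open core, the generic discontinuity of definable functions is accounted for by definable ring homomorphisms, such as those given by derivations.
\end{abstract}

\section{Introduction}

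In this article we show that, for definably complete expansions of ordered fields, o-minimality follows from any finite bound on the dp-rank. We also describe the definable functions in such fields under weaker hypotheses which allow the independence property. The definitions are collected at the end of this section.

The background is the problem of how much tame geometry is forced by the combinatorial dividing lines of model theory. Every o-minimal theory has dp-rank one \cite{DGL}, and Simon \cite{S} proved the converse for definably complete divisible ordered groups. In higher rank there are two obstructions to o-minimality: infinite discrete sets, and sets which are dense and codense in an interval. Dolich and Goodrick \cite{DG} showed that both occur in expansions of $\langle\R;+,<\rangle$ of finite dp-rank, and that the first cannot occur in a strong ordered field. Definably complete fields of finite burden therefore have o-minimal open core. They asked \cite[Question~2.6]{DG} whether an ordered field with o-minimal open core and finite dp-rank can define a dense and codense set.

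Closed definable sets have since become well understood. Walsberg \cite{W} classified the strongly dependent expansions of $\langle\R;+,<\rangle$ by closed sets, and And\'ujar Guerrero \cite{AG} has treated $\NTP$ expansions by constructible sets. These results do not exclude dense and codense sets. Neither does Johnson's classification of fields of finite dp-rank \cite{J6}, which identifies the underlying field. In another direction, Fornasiero, Kaplan and Matthews \cite{FKM} proved that an expansion of a field with the exchange property is strongly minimal if it is stable, and has SU-rank one if it is simple. Our main theorem answers the question of Dolich and Goodrick in the negative, and gives an ordered NIP counterpart of the results of \cite{FKM}.

\begin{thm}\label{main}
Let $\mc{R}$ be a definably complete expansion of an ordered field whose theory $T$ is NIP. The following are equivalent:
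\begin{enumerate}
\item $\mc{R}$ is o-minimal;
\item $T$ has finite dp-rank;
\item $T$ has the exchange property;
\item $T$ has finite length (Definition~\ref{length}), as is the case if $T$ is rosy of finite thorn rank;
\item $\mc{R}$ has o-minimal open core and no dense graphs.
\end{enumerate}
\end{thm}

Finite dp-rank implies NIP, so the equivalence of (1) and (2) needs no further hypothesis. The equivalence of (1) and (5) has a consequence for arbitrary NIP expansions of the real field.

\begin{cor}\label{trichotomy}
An NIP expansion of the real field which is not o-minimal defines either an infinite closed discrete subset of $\R$, or a function $\R\to\R$ whose graph is dense in $\R^2$.
\end{cor}

We also deduce that in expansions of $\langle\R;+,<\rangle$ of finite dp-rank, dense and codense sets occur only when all continuous definable functions are generically locally affine (Corollary~\ref{groups}).

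The part of the proof which concerns functions does not use NIP. It gives the next two theorems.

\begin{thm}\label{functions}
Let $\mc{R}$ be a definably complete expansion of an ordered field. Suppose that its theory has finite burden or, more generally, is $\NTP$ and has finite length. Then the open core $\mc{R}^\circ$ is o-minimal, the theory has the exchange property, and the graph of every definable $f:R^n\to R$ is contained in the union of finitely many graphs of $\mc{R}^\circ$-definable functions.
\end{thm}

\begin{thm}\label{rosy}
Let $T$ be a rosy $\NTP$ theory of definably complete expansions of ordered fields which has uniform finiteness. Let $C$ be the universe of a monster model and let $f:C\to C$ be definable. Then there are a small set $A$, a definable unital ring homomorphism $\rho:C\to M_d(C)$ into a matrix ring, and functions $F_1,\dots,F_k$ definable in the open core, such that
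\[f(x)\in\{F_1(\rho(x)),\dots,F_k(\rho(x))\}\]
for every $x$ which is thorn-generic over $A$. If $T$ is strong, then uniform finiteness is automatic and we may take $\rho(x)=x$.
\end{thm}

The basic example for Theorem~\ref{rosy} is a derivation $\partial$, with $\rho(x)=\left(\begin{smallmatrix}x&0\\ \partial x&x\end{smallmatrix}\right)$.

Section~2 treats functions. For generic $x$, the values $f(\lambda x+\delta)$ are o-minimal functions of finitely many among them. We use these finitely many values as coordinates, and obtain $\rho(\lambda)$ as the Jacobian of multiplication by $\lambda$. Section~3 treats sets. It starts from the infinitesimals which Johnson \cite{J} introduced for dp-minimal fields, and shows that their topology is the order topology. Lemmas~\ref{directed} and~\ref{johnson} adapt arguments of his, and the use of square roots to exclude a second topology also goes back to his work. Section~4 gives examples which show the role of each hypothesis.

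\subsection{Basic definitions and notation}

\textbf{Unless we say otherwise, $\mc{R}=\langle R;+,\cdot,<,\dots\rangle$ is a definably complete expansion of an ordered field}: each nonempty bounded definable subset of $R$ has a supremum. Such a field is real closed. We write $T$ for its theory and $\C$ for a monster model, with universe $C$. Definable sets may have parameters. The letters $A,B$ denote small subsets of $C$, the letters $M,N$ denote small models, and tuples are finite. Because of the order, algebraic closure equals $\dcl$. On $C^n$ we use the maximum norm.

An \emph{inp-pattern} is an array of formulas in which each row consists of infinitely many instances of one formula and is $k$-inconsistent for some $k$, while every choice of one entry from each row is consistent. Its \emph{depth} is the number of rows. The theory has \emph{finite burden} if the depths of inp-patterns in one variable have a finite bound, and it is \emph{strong} if no inp-pattern has infinite depth. It is $\NTP$ if no single formula yields patterns of every finite depth with $2$-inconsistent rows. Each of these properties implies the next, and NIP implies $\NTP$. Finite dp-rank is equivalent to NIP together with finite burden. See \cite{Ad,Ch}.

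The theory has \emph{uniform finiteness} (UF) if it eliminates $\exists^\infty$. The \emph{open core} $\mc{R}^\circ$ is the reduct generated by the closed definable subsets of all $R^n$. Following \cite{DMS}, we say that $\mc{R}$ has \emph{no dense graphs} if the graph of each definable partial function from $R$ to $R$ is nowhere dense in $R^2$. This is a property of $T$.

\begin{fact}[Dolich, Miller and Steinhorn \cite{DMS}]\label{dms}
If $T$ has UF, then every model of $T$ has o-minimal open core.
\end{fact}

\begin{definition}\label{length}
A \emph{chain over $A$} is a sequence $c_1,\dots,c_n\in C$ with $c_i\notin\dcl(Ac_1\dots c_{i-1})$ for each $i$. The \emph{length} of $T$ is the supremum of those $n$ for which there are $A$ and a single element $a\in C$ such that $\dcl(Aa)$ contains a chain over $A$ with $n$ terms.
\end{definition}

Thus $T$ has the exchange property exactly when it has length one. In a rosy theory each term of such a chain gives a thorn-forking extension of the type of $a$, so the length is at most the thorn rank.

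\section{Definable functions}

\subsection{The open core}

Suppose that $T$ has UF. Let $\C_A$ be the structure on $C$ with a predicate for each closed $A$-definable set. It is an o-minimal expansion of a real closed field. We write $\cl_A$ for its definable closure, which is a pregeometry, and $\dim(u/A)$ for the rank of a tuple $u$ in this pregeometry. For $A\subseteq B$ we have
\[\cl_A(\emptyset)=\dcl(A),\qquad \cl_A(u)\subseteq\dcl(Au),\qquad \cl_A(\dcl(B)\,u)\subseteq\cl_B(u).\]
Call $u\in C^n$ \emph{free over $A$} if $\dim(u/A)=n$. In particular chains are free. A map is \emph{smooth over $A$} if it is $A$-definable, has open domain and is twice continuously differentiable. Such a map is definable without parameters in $\C_A$.

We use the following consequences of o-minimality \cite{vdD} and saturation throughout.
\begin{enumerate}
\item[(F1)] A tuple is free over $A$ if and only if it lies in no nowhere dense $A$-definable set. The tuples free over $A$ form an open set which meets every somewhere dense definable set.
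\item[(F2)] Let $u$ be free over $A$. Every tuple $v$ from $\cl_A(u)$ equals $F(u)$ for some $F$ smooth over $A$, and $\dim(v/A)$ is the rank of $DF(u)$. Two continuous $A$-definable maps on open sets which agree at $u$ agree near $u$.
\item[(F3)] A closed definable subgroup $H$ of $\langle C^n;+\rangle$ is a linear subspace. Indeed, for $v\in H$ the set $\{\lambda:\lambda v\in H\}$ is a nonzero subgroup of $C$ definable in the open core, so it is $C$.
\end{enumerate}

\begin{lem}\label{boxes}
\begin{enumerate}
\item If $T$ has finite burden, then $T$ has finite length.
\item Suppose that $T$ is $\NTP$ and has UF, and let $G(y,\xi)$ be an $A$-definable function with values in $C$. Then there is a bound on the $n$ for which there are $B\supseteq A$, tuples $\xi_1,\dots,\xi_n$ from $\dcl(B)$ and a tuple $b$ such that $(G(b,\xi_1),\dots,G(b,\xi_n))$ is free over $B$.
\end{enumerate}
\end{lem}

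\begin{proof}
In (1), $T$ has UF by \cite[Corollary~2.2]{DG}. Suppose that a $B$-definable map $h=(h_1,\dots,h_n)$ takes a value which is free over $B$. Then its image is dense in a box $J_1\times\dots\times J_n$. Choose infinitely many pairwise disjoint open subintervals $J$ of each $J_i$. The formulas $h_i(y)\in J$ form an inp-pattern of depth $n$. This proves (1), since chains are free. In (2), all rows are instances of the single formula $s<G(y,\xi)<t$.
\end{proof}

The next proposition reduces Theorem~\ref{functions} to functions of one variable. It does not assume UF.

\begin{prop}\label{ndg}
Suppose that $\mc{R}$ has o-minimal open core and no dense graphs. Then each definable $X\subseteq R^{n+1}$ with finite fibers over $R^n$ is contained in the union of finitely many graphs of $\mc{R}^\circ$-definable functions. Moreover $T$ has UF and the exchange property.
\end{prop}

\begin{proof}
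We begin with a Baire property of a familiar kind (compare \cite{DMS}). Let $(X_r)_{r>0}$ be a definable family of nowhere dense subsets of $R^m$ which grows as $r$ decreases. We claim that its union is nowhere dense. Let $Y$ be the closure of $\{(r,x):x\in X_r\}$ in $R^{>0}\times R^m$. The fiber of $Y$ over $r$ lies in the closure of $X_{r/2}$, so $\dim Y\le m$. Over each point of $\bigcup_rX_r$ the fiber of $Y$ is infinite. Hence this union lies in an $\mc{R}^\circ$-definable set of dimension less than $m$.

We now show by induction on $n$ that $X$ is nowhere dense. This is clear for $n=0$. Suppose that $n>0$ and that $X$ is somewhere dense. By the Baire property, there is $r$ such that the points of $X$ at distance at least $r$ from the rest of their fiber are somewhere dense. Restricting to a small box, we may therefore assume that $X$ is the graph of a function.

Write the points of $X$ as $(x,y,z)$ with $y\in R^{n-1}$, and let $\Gamma_y$ be the closure of $\{(x,z):(x,y,z)\in X\}$. As there are no dense graphs, $\dim\Gamma_y\le1$. Since a graph is dense in $\Gamma_y$, it follows that $\Gamma_y$ contains no vertical segment, so its vertical fibers are finite. Call $(x,y,z)\in X$ \emph{$r$-good} if for every $x'$ with $|x'-x|<r$ there is $z'$ with $(x',z')\in\Gamma_y$ and $|z'-z|\le|x'-x|/r$.

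By $C^1$ cell decomposition, for each $y$ only finitely many $(x,y,z)\in X$ are $r$-good for no $r$. By induction the corresponding pairs $(x,y)$ form a nowhere dense set. The Baire property now gives an $r$ such that the $r$-good points are dense in a box $J_1\times J_2\times J_3$. Fix $x_0\in J_1$. Then $\{(y,z):(x_0,z)\in\Gamma_y\}$ is dense in $J_2\times J_3$ and has finite fibers over $R^{n-1}$. This contradicts the induction hypothesis.

So the closure of $X$ has dimension at most $n$. Partition $R^n$ into $\mc{R}^\circ$-cells so that over each open cell this closure is a finite union of graphs. Each remaining cell projects injectively to some $R^m$ with $m<n$. Another induction on $n$ gives the first assertion, and UF follows.

Finally let $a\in C$ and $c\in\dcl(Aa)\setminus\dcl(A)$. Since $\C$ has no dense graphs, $(a,c)$ is not free over $A$. Hence $a\in\cl_A(c)\subseteq\dcl(Ac)$.
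\end{proof}

\subsection{Generic elements}

Theorems~\ref{functions} and~\ref{rosy} have a common proof, which uses only the following properties of independence.

\begin{definition}\label{calculus}
A \emph{calculus of generics} for $T$ consists of a ternary relation $\ind$ on small sets and a relation ``$x\in C$ is generic over $A$''. Both are invariant under automorphisms, and they satisfy the following conditions.
\begin{enumerate}
\item[(I1)] The relation $\ind$ is symmetric, has finite character, and is unaffected by taking definable closures over the base. We have $a\ind_ABB'$ if and only if $a\ind_AB$ and $a\ind_{AB}B'$. For all $a,A,B$ there is $a'\equiv_Aa$ with $a'\ind_AB$. If $a\ind_Aa$ then $a\in\dcl(A)$.
\item[(I2)] For each complete type $p$ over $A$, the condition ``$a\models p$ and $a\ind_Ab$'' on pairs of tuples $(a,b)$ is type-definable over $A$.
\item[(I3)] Generic elements exist over every $A$. For $A\subseteq B$, an element $x$ is generic over $B$ if and only if it is generic over $A$ and $x\ind_AB$. If $x$ is generic over $A$, then so is $\lambda x+\delta$ for all $\lambda,\delta\in\dcl(A)$ with $\lambda\ne0$.
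\end{enumerate}
\end{definition}

In a rosy theory, thorn-independence and the thorn-generic elements of the additive group form such a calculus. See \cite{Ad2} for (I1) and \cite{EKP} for (I3). Condition (I2) holds because thorn-forking is symmetric and is witnessed by formulas.

We now construct a calculus when the length is finite. The linear independence argument in the proof comes from \cite[Lemma~2.1]{DG}.

\begin{prop}\label{finite}
Suppose that $T$ has finite length. Then $T$ has UF, and $C$ has no proper definable subfield. After naming finitely many constants, there are a calculus of generics and an integer $m\geq1$ with the following properties.
\begin{enumerate}
\item For some $B$ and some $x$ generic over $B$, the set $\dcl(Bx)$ contains a chain over $B$ with $m$ terms.
\item If $m=1$, then for every $A$, each $x\notin\dcl(A)$ is generic over $A$.
\end{enumerate}
\end{prop}

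\begin{proof}
Let $\ell$ be the length. If $X\subseteq C$ is infinite and definable and $t\in C$, then the map
\begin{equation}\label{powers}
X^{\ell+1}\to C,\qquad (x_0,\dots,x_\ell)\mapsto\textstyle\sum_i t^ix_i
\end{equation}
is not injective, since $X$ contains arbitrarily long chains over any small set.

If UF fails, then $\C$ defines an infinite discrete set. By saturation this has an infinite bounded definable subset $X$ whose points are at least some fixed $\varepsilon>0$ apart. But then (\ref{powers}) is injective for large $t$. So UF holds. If $X$ is a definable subfield, then every $t$ has degree at most $\ell$ over $X$. Hence $[C:X]$ is finite, and $X=C$ by the Artin--Schreier theorem.

Choose a chain $h(a)$ over some $A_0$ with $\ell$ terms, where $h:C\to C^\ell$ is $A_0$-definable. Name the finitely many parameters of $h$, and put
\[P=\{c_1:\exists^\infty c_2\cdots\exists^\infty c_\ell\ \ (c_1,\dots,c_\ell)\in h(C)\}.\]
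This set is definable and infinite. We claim that for all $A$, all $q\in P$ and all $e\in C$,
\begin{equation}\label{minimal}
e\in\dcl(Aq)\setminus\dcl(A)\ \Longrightarrow\ q\in\dcl(Ae).
\end{equation}
Indeed, choose a chain $c_2,\dots,c_\ell$ over $Aq$ with $(q,c_2,\dots,c_\ell)=h(a')$ for some $a'$. If (\ref{minimal}) failed, then $e,q,c_2,\dots,c_\ell$ would be a chain over $A$ in $\dcl(Aa')$ with $\ell+1$ terms.

By (\ref{powers}), each $t\in C$ is algebraic over the field generated by $P$. So $C=\dcl(P)$, and by compactness each element is definable from boundedly many elements of $P$. By (\ref{minimal}), definable closure over $A$ is a pregeometry on $P$. Write $\rk(\bar q/A)$ for its rank. For an arbitrary tuple $a$, choose $\bar q$ from $P$ with $a\in\dcl(A\bar q)$, and put
\[\rk(a/A)=\rk(\bar q/A)-\rk(\bar q/Aa).\]
Enlarging $\bar q$ changes both terms by the same amount, so this is well defined. It is additive: $\rk(ab/A)=\rk(a/Ab)+\rk(b/A)$. If $a\notin\dcl(A)$ then $\rk(a/A)>0$, by (\ref{minimal}) applied to a $\bar q$ of minimal size.

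Let $A\subseteq B$. A tuple from $P$ can be conjugated over any small set so as to keep its rank over a given larger one. Conjugating $\bar q$ over $Aa$ so that $\rk(\bar q/Ba)=\rk(\bar q/Aa)$ shows that $\rk(a/B)\le\rk(a/A)$. Conjugating $(a,\bar q)$ over $A$ so that $\rk(\bar q/B)=\rk(\bar q/A)$ gives $a'\equiv_Aa$ with $\rk(a'/B)=\rk(a/A)$.

Define $a\ind_AB$ by $\rk(a/AB)=\rk(a/A)$. Let $m$ be the largest rank of an element of $C$, and call $x$ generic over $A$ if $\rk(x/A)=m$. The properties of $\rk$ above give (I1), (I3) and assertion (2). For (I2), let $a\models p$ and choose a chain $\bar q$ over $A$ in $P$ with $a\in\dcl(A\bar q)$. A tuple $a'\models p$ satisfies $a'\ind_Ab$ if and only if there is a chain $\bar q'$ over $Ab$ with $a'\bar q'\equiv_Aa\bar q$. This is a type-definable condition.

For assertion (1), let $x$ be generic over $\emptyset$ and let $\bar q$ be a chain in $P$ with $x\in\dcl(\bar q)$. Split $\bar q$ as $\bar q_1\bar q_2$, where $\bar q_1$ is a basis of $\bar q$ over $x$. Then $\bar q_2$ is a chain over $\bar q_1$ with $m$ terms, and it is interdefinable with $x$ over $\bar q_1$. Take $B=\bar q_1$.
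\end{proof}

\subsection{Independence and dimension}

\textbf{From now until the end of the proof of Theorem~\ref{hom}, $T$ is $\NTP$, has UF, and has a fixed calculus of generics.}

The structure $\C_B$ can have many closed sets which are not visible in $\C_A$. We need to control these when $B$ is independent from the tuple under consideration. We first show that conjugates can be prescribed topologically while being kept independent.

\begin{lem}\label{approx}
\begin{enumerate}
\item For all $a$ and $A$, every nonempty open interval contains some $c$ with $c\ind_Aa$.
\item Let $u$ be a tuple from $\dcl(Aa)$ which is free over $A$, and let $r\in\dcl(Aa)$ be positive. Then $u$ has an open neighborhood $O$ with the following property. For each nonempty open $Q\subseteq O$ and each $B$, there is $(a',u',r')\equiv_A(a,u,r)$ with $u'\in Q$, $r'>r/2$ and $a'\ind_AB$.
\end{enumerate}
\end{lem}

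\begin{proof}
(1) Let the interval be $(b-2\varepsilon,b+2\varepsilon)$ and put $B=Aab\varepsilon$. Take $x\ne0$ generic over $B$, and let $s=\varepsilon/|x|$. Choose $s'\equiv_Bs$ with $s'\ind_Bs$. By symmetry and conjugation over $B$ we may assume that $s'\le s$. Then $x$ is generic over $Bs'$, and hence so is $c=b+s'x$. This $c$ is as required.

(2) Let $Y$ be an $A$-definable set containing $(u,r)$. Either $(u,r)$ is free over $A$, or $r=F(u)$ with $F$ smooth over $A$. Apply (F1) to the boundary of the closure of $Y$ in the first case, and of $\{v:(v,F(v))\in Y\}$ in the second. In both cases
\[\{v:(v,s)\in Y\text{ for some }s>r/2\}\]
is dense in a neighborhood of $u$. By saturation a single neighborhood $O$ works for all $Y$.

Given $Q$, compactness yields $(a',u',r')\equiv_A(a,u,r)$ with $u'\in Q$ and $r'>r/2$. By repeated use of (1), there is an open box around $(u',r')$ inside $Q\times(r/2,\infty)$ whose tuple $c$ of endpoints satisfies $c\ind_Aa'$. Conjugating over $Ac$, we arrange that $a'\ind_{Ac}B$. Then $(u',r')$ is still in the box, and $a'\ind_AB$.
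\end{proof}

The next lemma says that if a family of smooth graphs fills out an open set densely, then it does so along an independent vertical slice.

\begin{lem}\label{slice}
Suppose that $(u,v)$ is free over $A$ and that $v=g(u)$, where $g$ is smooth over $Ab$. Then there is $\xi$ in the domain of $g$ such that $\xi\ind_Ab$ and $g(\xi)$ is free over $A\xi$.
\end{lem}

\begin{proof}
Choose $r>0$ in $\dcl(Abu)$ such that $g$ is defined and $(1/r)$-Lipschitz on the ball of radius $r$ around $u$. Apply Lemma~\ref{approx}(2), with $a=(b,u)$, to get a neighborhood $O$ of $(u,v)$. By (F1) there are $v^*$ and $\eta>0$ such that $(u,v^*)\in O$ and every tuple within $\eta$ of $v^*$ is free over $Au$.

Take $(b',u',v',r')\equiv_A(b,u,v,r)$ with $b'\ind_Au$, with $r'>r/2$, and with $(u',v')$ so close to $(u,v^*)$ that
\[|u'-u|<r/2\quad\text{and}\quad |v'-v^*|+2|u'-u|/r<\eta.\]
The corresponding conjugate $g'$ of $g$ is defined at $u$, and $|g'(u)-v^*|<\eta$. So $g'(u)$ is free over $Au$. An automorphism over $A$ which sends $b'$ to $b$ sends $u$ to the required $\xi$.
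\end{proof}

\begin{lem}\label{descent}
If $A\subseteq B$ and $a\ind_AB$, then $\dim(a/B)=\dim(a/A)$. In particular, if $uv\ind_AB$ and $v\in\cl_B(u)$, then $v\in\cl_A(u)$.
\end{lem}

\begin{proof}
We may assume that $a$ is free over $A$. Choose a tuple $b$ with $a\ind_Ab$ such that $\dim(a/Ab)$ is as small as possible. Suppose that $a$ is not free over $Ab$. Write $a=(u,v)$, where $u$ is free over $Ab$, the tuple $v$ is nonempty, and $v=g(u)$ with $g$ smooth over $Ab$.

Take $b'\equiv_{Aa}b$ with $b'\ind_{Aa}b$, and let $g'$ be the corresponding conjugate of $g$. Then $b'\ind_Aab$, so $b\ind_Ab'$ and $a\ind_Abb'$. By minimality $u$ is free over $Abb'$. Hence $g$ and $g'$ agree near $u$.

Apply Lemma~\ref{slice} to their common restriction to the interior of the set where they agree. We get $\xi\ind_Abb'$ such that $g(\xi)=g'(\xi)$ is free over $A\xi$. But this tuple lies in $\dcl(A\xi b)\cap\dcl(A\xi b')$, which equals $\dcl(A\xi)$ because $b\ind_{A\xi}b'$. This is a contradiction.
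\end{proof}

Using $\NTP$, we can now pass from separate to joint o-minimal dependence.

\begin{lem}\label{joint}
Suppose that $y\ind_Az$, and let $s$ and $t$ be tuples from $\dcl(Ay)$ and $\dcl(Az)$, each free over $A$. Then $(s,t)$ is free over $A$, and
\[\cl_{Az}(s)\cap\cl_{Ay}(t)=\cl_A(s,t).\]
\end{lem}

\begin{proof}
By Lemma~\ref{descent}, $s$ is free over $Az$, so $(s,t)$ is free over $A$. One inclusion is clear. For the other, let $w$ lie in the intersection, and write $w=g(s)$ with $g$ smooth over $Az$.

Consider sets $B\supseteq A$ with $B\ind_Az$, and tuples $\xi_1,\dots,\xi_k$ from $B$ in the domain of $g$, such that $(t,g(\xi_1),\dots,g(\xi_k))$ is free over $B$. By Lemma~\ref{boxes}(2) we can choose these with $k\ge0$ maximal. Put $\kappa=(g(\xi_1),\dots,g(\xi_k))$. Conjugating over $Az$, we may assume that $B\ind_{Az}y$. Then $B\ind_Ayz$ and $y\ind_ABz$. By Lemma~\ref{descent}, $(s,t,\kappa)$ is free over $B$ and $(t,\kappa)$ is free over $By$.

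Suppose that $(s,t,\kappa,w)$ is free over $B$. Lemma~\ref{slice}, applied to $\xi\mapsto(t,\kappa,g(\xi))$, gives $\xi\ind_Bz$ with $(t,\kappa,g(\xi))$ free over $B\xi$. This contradicts the maximality of $k$. Hence $w=S(s,t,\kappa)$ with $S$ smooth over $B$.

We also have $w\in\cl_{By}(t)$. By (F2), the map $S(s,\cdot,\cdot)$ agrees near $(t,\kappa)$ with a function of the $t$-variables alone. So the derivatives of $S$ in the $\kappa$-variables vanish at $(s,t,\kappa)$. The rank statement in (F2) now gives $\dim(s,t,w/B)=\dim(s,t/B)$. Thus $w\in\cl_B(s,t)$, and $w\in\cl_A(s,t)$ by Lemma~\ref{descent}.
\end{proof}

\subsection{Constructing a ring homomorphism}

Our aim in this subsection is the following theorem.

\begin{thm}\label{hom}
Let $f:C\to C$ be definable over $A_0$. There are a small set $A'\supseteq A_0$ and an $A'$-definable unital ring homomorphism $\rho:C\to M_d(C)$ such that $f(x)\in\cl_{A'}(\rho(x))$ for every $x$ generic over $A'$.
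\end{thm}

Consider sets $A\supseteq A_0$, elements $x_0$ generic over $A$, and maps
\[\iota(x)=(f(\lambda_1x+\delta_1),\dots,f(\lambda_dx+\delta_d)),\qquad\lambda_i,\delta_i\in\dcl(A),\]
such that $\iota(x_0)$ is free over $A$. By Lemma~\ref{boxes}(2) we can fix these with $d$ maximal. If $d=0$, then $f(x)\in\dcl(A_0)$ for all $x$ generic over $A_0$, and we can take $\rho(x)=x$. So assume that $d\ge1$. Put $p=\tp(x_0/A)$ and $A'=Ax_0$. We write $\iota x$ for $\iota(x)$.

For $B\supseteq A$, a \emph{point over $B$} is a realization $x$ of $p$ with $x\ind_AB$. We call $x_1,\dots,x_k$ \emph{independent points over $B$} if each $x_i$ is a point over $Bx_1\dots x_{i-1}$. This does not depend on their order. Lemma~\ref{descent} and the maximality of $d$ give:
\begin{quote}
$(*)$\quad If $x$ is a point over $B$, then $\iota x$ is free over $B$, and $f(\lambda x+\delta)$ and $\iota(\lambda x+\delta)$ lie in $\cl_B(\iota x)$ for all $\lambda,\delta\in\dcl(B)$.
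\end{quote}

Let $\lambda\in C$, let $x,y$ be independent points over $A\lambda$, and put $\delta=y-\lambda x$. By (I3), $\delta$ is generic over $A\lambda x$, so $x$ is a point over $A\lambda\delta$. Hence $\iota y=\Phi(\iota x)$ with $\Phi$ smooth over $A\lambda\delta$. Define
\[J_\lambda(y,x)=D\Phi(\iota x)\in M_d(C).\]
By (F2), this matrix does not depend on $\Phi$. More generally:
\begin{quote}
$(**)$\quad If $x$ is a point over $B$, if $\lambda,\delta\in\dcl(B)$, and if $\Psi$ is smooth over $B$ with $\Psi(\iota x)=\iota y$, then $D\Psi(\iota x)=J_\lambda(y,x)$.
\end{quote}

We write $S_1,S_2$ for the partial differentials of a map $S$ of two $d$-tuples.

\begin{lem}\label{operations}
Let $y,z,w$ be independent points over $B$. Put either $\delta=w-y-z$ or $\delta=w-yz$. Then $y,z$ are independent points over $B\delta$, the tuple $(\iota y,\iota z)$ is free over $B\delta$, and $\iota w=S(\iota y,\iota z)$ for some $S$ smooth over $B\delta$. At $(\iota y,\iota z)$ we have
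\begin{align*}
S_1&=J_1(w,y),& S_2&=J_1(w,z)&&\text{if }\delta=w-y-z,\\
S_1&=J_z(w,y),& S_2&=J_y(w,z)&&\text{if }\delta=w-yz.
\end{align*}
\end{lem}

\begin{proof}
The element $\delta$ is generic over $Byz$, which gives the first claim. By $(*)$, $\iota w$ lies in both $\cl_{B\delta z}(\iota y)$ and $\cl_{B\delta y}(\iota z)$. Lemma~\ref{joint} gives the freeness and the map $S$. Now apply $(**)$ to $S(\cdot,\iota z)$ and to $S(\iota y,\cdot)$.
\end{proof}

\begin{lem}\label{cocycle}
If $x,y,z,w$ are independent points over $A\lambda\mu$, then
\begin{align*}
J_1(x,y)J_1(y,x)&=\Id,\\
J_{\lambda\mu}(z,x)&=J_\lambda(z,y)J_\mu(y,x),\\
J_{\lambda+\mu}(w,x)&=J_1(w,y)J_\lambda(y,x)+J_1(w,z)J_\mu(z,x).
\end{align*}
\end{lem}

\begin{proof}
All three follow from the chain rule. For the first, the composite of the two maps involved is smooth over $A\cup\{y-x\}$ and fixes $\iota x$. So it is the identity near $\iota x$.

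For the second, $x$ is a point over $A\lambda\mu\cup\{y-\mu x,\,z-\lambda y\}$, and $z-\lambda\mu x$ is definable over this set. Apply $(**)$ to the composite of the two maps.

For the third, $x$ is a point over $A\lambda\mu\cup\{y-\lambda x,\,z-\mu x,\,w-y-z\}$, and $w-(\lambda+\mu)x$ is definable over this set. Let $\Phi,\Phi'$ be the maps which define $J_\lambda(y,x)$ and $J_\mu(z,x)$. Let $S$ be the map from the additive case of Lemma~\ref{operations}. Apply $(**)$ to $\xi\mapsto S(\Phi(\xi),\Phi'(\xi))$.
\end{proof}

For a point $x$ over $A'$, put $\Theta(x)=J_1(x_0,x)$. This is an invertible matrix with entries in $\dcl(A'x)$. If $x,y$ are independent points over $A'$, then $J_1(y,x)=\Theta(y)^{-1}\Theta(x)$. For arbitrary $\lambda\in C$, choose independent points $x,y$ over $A'\lambda$ and define
\[\rho(\lambda)=\Theta(y)J_\lambda(y,x)\Theta(x)^{-1}.\]

\begin{lem}\label{rho}
The map $\rho$ is well defined, and is an $A'$-definable unital ring homomorphism.
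\end{lem}

\begin{proof}
If $x,y,x',y'$ are independent points over $A'\lambda$, then
\[J_\lambda(y',x')=J_1(y',y)J_\lambda(y,x)J_1(x,x'),\]
so the pairs $(x,y)$ and $(x',y')$ give the same value. Any two pairs can be compared in this way with a third which is independent from both. Thus $\rho$ is well defined. By Lemma~\ref{cocycle} it is a unital ring homomorphism.

By (I2), the triples $(\lambda,x,y)$ for which $J_\lambda(y,x)$ is defined form a type-definable set. For each such triple there is an $A$-definable family $\Phi(\cdot\,;\lambda,\delta)$ such that $\Phi(\cdot\,;\lambda,y-\lambda x)$ is smooth and sends $\iota x$ to $\iota y$. For a fixed family this is a first-order condition on the triple, and whenever it holds the family computes $J_\lambda(y,x)$. By compactness $J$ is the restriction of an $A$-definable function. Using (I2) again, the graph of $\rho$ is type-definable over $A'$. Since $\rho$ is a total function, it is $A'$-definable.
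\end{proof}

It remains to see that $\rho$ retains all the information in $\iota$.

\begin{lem}\label{faithful}
If $z$ is a point over $A'$, then $\iota z$ lies in $\cl_{A'}(\rho(z))$.
\end{lem}

\begin{proof}
\emph{Step 1: $\Theta(x)$ lies in $\cl_{A'}(\iota x)$ for every point $x$ over $A'$.} Take a point $x'$ over $A'x$ and put $\delta=x_0-x-x'$. By Lemma~\ref{operations} over $A$, the matrix $\Theta(x)=S_1(\iota x,\iota x')$ lies in $\cl_{A\delta}(\iota x,\iota x')$. Since $\delta$ is generic over $A'x$, the element $x$ is a point over $A'\delta$. So $\iota x'$ lies in $\cl_{A'\delta}(\iota x)$ by $(*)$, and hence so does $\Theta(x)$. Now apply Lemma~\ref{descent}.

Write $\Theta(x)=\Theta_x(\iota x)$ with $\Theta_x$ smooth over $A'$. Let $\omega_x$ be the $C^d$-valued $1$-form $\Theta_x(\xi)\,d\xi$, which is defined near $\iota x$.

\emph{Step 2: $d\omega_w$ vanishes at $\iota w$ for every point $w$ over $A'$.} Choose independent points $y_1,y_2$ over $A'w$, and apply the additive case of Lemma~\ref{operations} over $A'$. It gives
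\[S^*\omega_w=\omega_{y_1}+\omega_{y_2}\]
at $(\iota y_1,\iota y_2)$, where the forms on the right are pulled back from the two factors. By (F2) this holds on a neighborhood. Take exterior derivatives and evaluate on vectors $(u,0)$ and $(0,v)$. The right side gives zero, so $d\omega_w(S_1u,S_2v)=0$ at $\iota w$. As $S_1$ and $S_2$ are invertible, the claim follows.

\emph{Step 3: differentiating multiplication.} Let $y,w$ be independent points over $A'z$. The multiplicative case of Lemma~\ref{operations}, with $\delta=w-yz$, gives
\begin{equation}\label{product}
\Theta(w)S_1=\rho(z)\Theta(y),\qquad\Theta(w)S_2=\rho(y)\Theta(z)
\end{equation}
at $(\iota y,\iota z)$. By Step 1 and the first equation, $\rho(z)$ lies in $\cl_{A'\delta}(\iota y,\iota z)\subseteq\cl_{A'\delta y}(\iota z)$. By Lemma~\ref{descent}, $\rho(z)=H_z(\iota z)$ with $H_z$ smooth over $A'$. Likewise $\rho(y)=H_y(\iota y)$. By (F2), (\ref{product}) extends to the identity
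\[S^*\omega_w=H_z\,\omega_y+H_y\,\omega_z\]
near $(\iota y,\iota z)$. Take exterior derivatives, use Step 2, and evaluate on $(u,0)$ and $(0,v)$. For all $u,v\in C^d$ we obtain
\begin{equation}\label{symmetric}
\bigl(DH_y(\iota y)u\bigr)\,\Theta(z)v=\bigl(DH_z(\iota z)v\bigr)\,\Theta(y)u.
\end{equation}

\emph{Step 4: the image of $DH_y(\iota y)$ contains $\Id$.} By (F3), the closure $L$ of $\rho(C)$ is a linear subspace of $M_d(C)$, and it contains $\Id$. Since $\rho(C)$ is dense in $L$, compactness gives $b\in C$ with $\dim(\rho(b)/A')=\dim L$. We may take $b\ind_{A'}y$. Then $c=y-b$ is generic over $A'b$, so $b\ind_{A'}c$. By Lemma~\ref{descent},
\[\dim(\rho(y)/A')\ge\dim(\rho(y)/A'c)=\dim(\rho(b)/A'c)=\dim L.\]
By (F2), $H_y$ takes values in $L$ near $\iota y$, and its differential at $\iota y$ has rank $\dim L$. So the image of this differential is $L$.

Choose $u$ with $DH_y(\iota y)u=\Id$. Since $\Theta(z)$ is invertible, (\ref{symmetric}) shows that $DH_z(\iota z)$ is injective. So $\dim(\rho(z)/A')=d$. As $\rho(z)$ lies in $\cl_{A'}(\iota z)$, the lemma follows.
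\end{proof}

\begin{proof}[Proof of Theorem~\ref{hom}]
Let $x$ be generic over $A'$. Take a point $y$ over $A'x$ and put $\delta=x-y$. Then $\delta$ is generic both over $A'x$ and over $A'y$. So $y$ is a point over $A'\delta$, and $x\ind_{A'}\delta$. By $(*)$ and Lemma~\ref{faithful},
\[f(x)=f(y+\delta)\in\cl_{A'\delta}(\iota y)\subseteq\cl_{A'\delta}(\rho(y))=\cl_{A'\delta}(\rho(x)).\]
Lemma~\ref{descent} gives $f(x)\in\cl_{A'}(\rho(x))$.
\end{proof}

\subsection{Finite burden and strong theories}

\begin{proof}[Proof of Theorem~\ref{functions}]
By Lemma~\ref{boxes}(1) we may assume that $T$ is $\NTP$ and has finite length. By Proposition~\ref{finite} and Fact~\ref{dms}, the open core is o-minimal. By Proposition~\ref{ndg} it is enough to show that there are no dense graphs. For this we may name constants, and so use the calculus of generics from Proposition~\ref{finite}.

If $\rho:C\to M_d(C)$ is a definable unital ring homomorphism, then $\{\lambda:\rho(\lambda)=\lambda\Id\}$ is a definable subfield, and hence is all of $C$. Now let $f$ be $A$-definable and let $x$ be generic over $A$. Take $A'\supseteq A$ as in Theorem~\ref{hom}. Conjugating $x$ over $A$, we may assume that $x\ind_AA'$. Then $f(x)\in\cl_{A'}(x)$, so $f(x)\in\cl_A(x)$ by Lemma~\ref{descent}. Thus
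\[\dcl(Ax)=\cl_A(x)\quad\text{whenever $x$ is generic over $A$.}\]
Since chains are free, the integer $m$ of Proposition~\ref{finite} is $1$. So the displayed equality holds for every $x\in C$. No pair $(x,f(x))$ is then free over $A$, and the graph of $f$ is nowhere dense by (F1).
\end{proof}

\begin{lem}\label{additive}
If $T$ is strong, then $T$ has UF and every definable additive map $C\to C$ is multiplication by a scalar.
\end{lem}

\begin{proof}
By \cite[Corollary~2.13]{DG}, $\C$ defines no infinite discrete subset of $C$, and this gives UF. Let $E$ be the ring of definable additive maps $C\to C$. It is a left $C$-vector space. Suppose that $h_1,h_2,\dots\in E$ are linearly independent. By (F3), each map $(h_1,\dots,h_n)$ has dense image in $C^n$. The formulas $j<h_i(x)<j+1$ then form an inp-pattern of infinite depth. So $E$ has finite dimension.

The Jacobson--Bourbaki theorem \cite{Ja} says that a ring of additive endomorphisms of a field $C$ which contains the scalars and has finite left dimension $n$ is $\operatorname{End}_F(C)$ for a subfield $F$ with $[C:F]=n$. As $C$ is real closed, $n=1$ by the Artin--Schreier theorem.
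\end{proof}

\begin{proof}[Proof of Theorem~\ref{rosy}]
Apply Theorem~\ref{hom} with thorn-independence, and call the resulting set $A$. Fix a generic type $q$ over $A$. By (I3), an element $x$ is generic over $A$ if and only if there is $y\models q$ with $y\ind_Ax-y$. By (I2) this is a type-definable condition. So compactness gives finitely many functions $F_j$. If $T$ is strong, Lemma~\ref{additive} applied to the entries of $\rho$ gives $\rho(x)=x\Id$.
\end{proof}

\section{Definable sets}

\subsection{NIP fields with no dense graphs}

We now bring in NIP. The following theorem will be proved through a sequence of lemmas.

\begin{thm}\label{sets}
If $T$ is NIP, and $\mc{R}$ has o-minimal open core and no dense graphs, then $\mc{R}$ is o-minimal.
\end{thm}

\textbf{For the rest of this subsection we assume the hypotheses of Theorem~\ref{sets}.} By Proposition~\ref{ndg}, $T$ has UF and the exchange property. By Fact~\ref{dms}, that proposition also applies to $\C$.

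An affine bijection $g$ of $C$ is \emph{infinitesimal over $M$} if $Y\cap g^{-1}(Y)$ is infinite for every infinite $M$-definable $Y\subseteq C$. Let $I_M$ be the set of $\varepsilon$ for which $x\mapsto x+\varepsilon$ is infinitesimal over $M$. Thus $I_M$ is the intersection of the definable symmetric sets
\[Y\ominus Y=\{\varepsilon:Y\cap(Y-\varepsilon)\text{ is infinite}\},\]
where $Y$ ranges over the infinite $M$-definable subsets of $C$. To avoid confusion, we say that $\varepsilon$ is \emph{$M$-small} if $|\varepsilon|<r$ for every positive $r\in M$. Taking $Y=(0,r)$ shows that the elements of $I_M$ are $M$-small.

\begin{lem}\label{directed}
The sets $Y\ominus Y$, for $Y$ infinite and $M$-definable, are downward directed. Moreover $I_M\ne\{0\}$.
\end{lem}

\begin{proof}
Given two such sets $X,Y$, take a chain $a,b$ over $M$ with $a\in X$ and $b\in Y$, and put $\delta=a-b$. By exchange $a\notin\dcl(M\delta)$, so $X\cap(Y+\delta)$ is infinite. When $X=Y$ this shows that $Y\ominus Y\neq\{0\}$. In general, UF gives $\delta'\in M$ such that $Z=X\cap(Y+\delta')$ is infinite. Then $Z\ominus Z$ is contained in both $X\ominus X$ and $Y\ominus Y$. Compactness gives $I_M\ne\{0\}$.
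\end{proof}

We need honest definitions \cite{CS} in the following form. If $E\subseteq M$ is externally definable, there is a formula $\theta(x,y)$ such that each finite subset of $E$ is contained in some $\theta(M,b)\subseteq E$ with $b$ from $M$. With UF, it follows that an infinite externally definable subset of $M$ contains $Y(M)$ for some infinite $M$-definable $Y$.

\begin{lem}\label{johnson}
If $g$ is infinitesimal over $M$ and $X\subseteq C$ is $M$-definable, then $g(a)\in X$ for all but finitely many $a\in X(M)$. The maps which are infinitesimal over $M$ form a group.
\end{lem}

\begin{proof}
We follow \cite{J}. If the first assertion fails, there is an infinite $M$-definable $Y\subseteq X$ with $g(a)\notin Y$ for all $a\in Y(M)$. Build models $M=M_0\preceq M_1\preceq\cdots$ and maps $g_n$ with coefficients in $M_{n+1}$, such that $\tp(g_n/M_n)$ is an heir of $\tp(g/M)$. By the heir property and UF, $g_n$ is infinitesimal over $M_n$, and $g_n(a)\notin Y$ for all $a\in Y(M_n)$.

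For $s\in\{0,1\}^n$, let $Y_s$ be the set of $x\in Y$ such that, for each $i<n$, we have $g_i(x)\in Y$ if and only if $s(i)=1$. This set is $M_n$-definable. If it is infinite, then so are $Y_{s1}\supseteq Y_s\cap g_n^{-1}(Y_s)$ and $Y_{s0}\supseteq Y_s(M_n)$. So every $Y_s$ is nonempty, which contradicts NIP.

Now let $g,h$ be infinitesimal over $M$, and let $X$ be infinite and $M$-definable. For all but finitely many $a\in X(M)$, both $h(a)$ and $g(a)=gh^{-1}(h(a))$ lie in $X$. Hence $gh^{-1}$ is infinitesimal over $M$.
\end{proof}

This group is normalized by the affine bijections with coefficients in $M$. In particular $I_M$ is an $M$-linear subspace of $C$.

Call $a$ an \emph{inner point} of a definable $X\subseteq C$ if $a+(Y\ominus Y)\subseteq X$ for some infinite definable $Y$. Suppose that $X$ is $A$-definable. Then its set of inner points is a union of $A$-definable sets, one for each formula that may define $Y$. If $M\supseteq Aa$, then $a$ is inner if and only if $a+I_M\subseteq X$, by Lemma~\ref{directed} and compactness.

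\begin{lem}\label{inner}
All but finitely many points of a definable $X\subseteq C$ are inner.
\end{lem}

\begin{proof}
Let $X$ be defined over a finite set $A$. By compactness it is enough to show that the points of $X\setminus\dcl(A)$ are inner. Suppose that one of them is not, and let $p$ be its type over $A$. No realization of $p$ is inner. Let $M\supseteq A$ be $|T|^+$-saturated. We construct distinct $a_1,a_2,\ldots\in p(M)$ such that for every $n$ there is $\varepsilon\in I_M$ with $a_i+\varepsilon\notin X$ for all $i\le n$. By compactness one $\varepsilon$ then works for all $i$, contradicting Lemma~\ref{johnson}.

Start with $n=0$ and $\varepsilon=0$. Given $a_1,\dots,a_n$ and $\varepsilon$, put $b_i=a_i+\varepsilon$. We have $b_i\notin\dcl(A)$, since otherwise $\varepsilon\in M\cap I_M=\{0\}$ and $b_i\in X$. By Lemma~\ref{johnson}, all but at most $|T|$ elements $a\in p(M)$ satisfy $a+\varepsilon\models p$. Choose such an element $a_{n+1}$ outside $\dcl(A\varepsilon a_1\dots a_n)$, and put $b=a_{n+1}+\varepsilon$. By exchange, $b_i\notin\dcl(Ab)$ for each $i\le n$.

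Let $N\supseteq M\varepsilon$ be $\omega$-saturated and strongly $\omega$-homogeneous. Since $b$ is not inner, there is $\eta\in I_N$ with $b+\eta\notin X$. By Lemma~\ref{johnson}, the set
\[E=\{c\in N\setminus X:c+\eta\in X\}\]
is finite. Each $b_i$ has infinite orbit under $\operatorname{Aut}(N/Ab)$. By Neumann's lemma there is $\sigma\in\operatorname{Aut}(N/Ab)$ such that $\sigma(E)$ contains no $b_i$. Extend $\sigma$ to $\C$. Then $\sigma(\eta)\in I_N\subseteq I_M$, and neither $b+\sigma(\eta)$ nor any $b_i+\sigma(\eta)$ lies in $X$. So $\varepsilon+\sigma(\eta)$ works for $a_1,\dots,a_{n+1}$.
\end{proof}

\begin{lem}\label{units}
The set $1+I_M$ is a multiplicative group, is closed under positive square roots, and satisfies $(1+I_M)I_M\subseteq I_M$.
\end{lem}

\begin{proof}
Let $U$ be the group of those $u$ for which $g_u(x)=ux$ is infinitesimal over $M$. Conjugating translations by $g_u$ gives $UI_M\subseteq I_M$. If $\tau(x)=x+1$, then $\tau^{-1}g_u\tau g_u^{-1}$ is translation by $u-1$. So $U\subseteq1+I_M$.

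Conversely, let $\varepsilon\in I_M$ and let $X$ be infinite and $M$-definable. For each inner point $a\in X(M)$ we have $(1+\varepsilon)a\in a+I_M\subseteq X$. By Lemma~\ref{inner} there are infinitely many such $a$. Hence $U=1+I_M$.

Finally let $u\in U$, and let $X$ be infinite and $M$-definable. Shrinking $X$, we may assume that its elements have the same sign. Put $Y=\{x^2:x\in X\}$. Since $Y\cap u^{-1}Y$ is infinite, so is $X\cap u^{-1/2}X$. Thus $\sqrt u\in U$.
\end{proof}

We now compare these infinitesimals with the order topology. If the two topologies differ, the absence of dense graphs lets us build elements which are near $0$ in the order but behave like $1$ modulo $I_M$.

\begin{lem}\label{identity}
Let $Y$ be infinite and $M$-definable, and suppose that $Y\ominus Y$ contains no open interval around $0$. Then there are $x\notin I_M$ and $e_1,e_2,\ldots\in[-\frac14,\frac14]$ such that
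\begin{equation}\label{absorb}
(1-e_n)x\in I_M\text{ for all }n,\qquad(1-e_n)e_i\in I_M\text{ for all }i<n.
\end{equation}
\end{lem}

\begin{proof}
For an $M$-definable $V\supseteq I_M$ and $t\in C^k$, put
\[Z_V(t)=\{\varepsilon\in V:\varepsilon t_1,\dots,\varepsilon t_k\in V\}.\]
For any model $M'\supseteq Mt$, this set contains $I_{M'}$, and hence a positive $M'$-small element. Its closure is a finite union of points and intervals defined over $M'$. So $Z_V(t)$ is dense in some interval $(0,r)$. Let $c_V(t)>0$ be the largest $r\le1$ with this property.

Choose an infinite chain $b_1,b_2,\dots$ over $M$ and a model $N\supseteq M$ which contains it. We claim that $c_V$ has a positive lower bound near $b=(b_1,\dots,b_k)$. By Proposition~\ref{ndg} the graph of $c_V$ is nowhere dense. Since $b$ is free over $M$, over a neighborhood of $b$ the closure of this graph is a finite union of graphs of continuous $M$-definable functions. By (F2), each of these is either identically zero or bounded away from zero near $b$. This proves the claim. As $N$ is a model, both the bound and the radius of the neighborhood can be taken in $N$.

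By hypothesis and compactness, there is a positive $N$-small $x\notin Y\ominus Y$. In particular $x\notin I_M$. We choose the $e_n$ inductively so that (\ref{absorb}) holds and $|e_n/x-b_n|<x$. Given $e_1,\dots,e_{n-1}$, put $t_i=e_i/x$ for $i<n$. Each $t_i-b_i$ is $N$-small. So for every $V$, the set $Z_V(t)$ is dense in $(0,r)$ for some positive $r\in N$. It therefore meets the interval
\[(x-b_nx^2-x^3,\ x-b_nx^2+x^3),\]
which consists of positive $N$-small elements. By compactness this interval contains an $\varepsilon\in I_M$ with $\varepsilon t_i\in I_M$ for all $i<n$.

Put $e_n=1-\varepsilon/x$. Then $(1-e_n)x=\varepsilon$ and $(1-e_n)e_i=\varepsilon t_i$. Also $|e_n/x-b_n|<x$, and so $e_n$ is $N$-small.
\end{proof}

\begin{lem}\label{interval}
For every infinite definable $Y\subseteq C$, the set $Y\ominus Y$ contains an open interval around $0$.
\end{lem}

\begin{proof}
Suppose not. Let $Y$ be defined over $M$, put $I=I_M$, and take $x$ and $(e_n)$ from Lemma~\ref{identity}. The conditions on $(e_n)$ are type-definable over $Mx$. By Ramsey's theorem and compactness we may assume that the sequence is indiscernible over $Mx$. All congruences below are in the additive group $C/I$. By (\ref{absorb}), $e_ie_j\equiv e_{\min(i,j)}$ whenever $i\ne j$.

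We claim that $e_1\equiv e_2$. For $i\ge1$ put
\[u_i=e_{4i+3}-e_{4i},\qquad v_i=e_{4i+2}-e_{4i+1}.\]
Expanding the products gives $u_iv_i\equiv v_i$, and $u_jv_i\equiv0$ for $j\ne i$. If the claim fails, then $v_1\notin I$. Since $I$ is a type-definable group, there is an $M$-definable $W\supseteq I$ with $v_1\notin W-W$. By indiscernibility $v_i\notin W-W$ for every $i$, so $v_i+I$ is disjoint from $W$. For every finite set $S$ of indices we then have
\[\Bigl(\sum_{j\in S}u_j\Bigr)v_i\in W\iff i\notin S.\]
This contradicts NIP and proves the claim.

Put $\alpha=1-e_2$ and $\beta=e_1$. Then $\alpha\beta\in I$ by (\ref{absorb}), and $\alpha+\beta\in1+I$ by the claim. By Lemma~\ref{units},
\[(\alpha-\beta)^2=(\alpha+\beta)^2-4\alpha\beta\in1+I.\]
Since $\alpha-\beta>0$, the same lemma gives $\alpha-\beta\in1+I$. Hence $\alpha\in1+I$. But $\alpha x\in I$, so $x\in\alpha^{-1}I\subseteq I$. This is a contradiction.
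\end{proof}

\begin{proof}[Proof of Theorem~\ref{sets}]
Let $X\subseteq C$ be definable. By Lemma~\ref{interval}, inner points are interior points for the order topology. Applying Lemma~\ref{inner} to $X$ and to its complement, we see that $X$ has finite boundary. By definable completeness, $X$ is a finite union of points and intervals.
\end{proof}

\subsection{The main theorem and its consequences}

\begin{proof}[Proof of Theorem~\ref{main}]
O-minimal theories have dp-rank one and the exchange property, so (1) implies (2) and (3). Each of (2) and (3) implies (4), by Lemma~\ref{boxes}(1) and Definition~\ref{length}. Theorem~\ref{functions} shows that (4) implies (5), and Theorem~\ref{sets} shows that (5) implies (1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{trichotomy}]
By Miller and Speissegger \cite{MS}, an expansion of the real field which defines no infinite closed discrete subset of $\R$ has o-minimal open core. If it is also NIP and not o-minimal, Theorem~\ref{sets} gives a definable function whose graph is dense in a box $J_1\times J_2$. Intersect the graph with this box, and transport it by semialgebraic homeomorphisms $J_i\to\R$. Extending by $0$ gives the required function.
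\end{proof}

We now return to ordered groups, the original setting of \cite{DG}.

\begin{cor}\label{groups}
Let $\mc{S}$ be an expansion of $\langle\R;+,<\rangle$ of finite dp-rank. At least one of the following holds.
\begin{enumerate}
\item $\mc{S}$ is o-minimal.
\item $\mc{S}$ is interdefinable with $\langle\R;+,<,\mc{B},\alpha\Z\rangle$, where $\alpha>0$ and $\mc{B}$ is a collection of bounded sets such that $\langle\R;+,<,\mc{B}\rangle$ is o-minimal.
\item Every continuous definable function on an open subset of any $\R^n$ is locally affine outside a nowhere dense set.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose that (3) fails. Since $\mc{S}$ is NIP, \cite[Theorem~A]{HW} gives an open interval $J$ with definable operations which make $\langle J;<\rangle$ an ordered field isomorphic to $\R$. The induced structure on $J$ has finite dp-rank, so it is o-minimal by Theorem~\ref{main}. Any sufficiently small box in $\R^n$ can be translated into $J^n$. Hence every definable subset of $\R^n$ has interior or is nowhere dense. By \cite[Theorem~D]{W}, a strongly dependent expansion of $\langle\R;+,<\rangle$ with this property satisfies (1) or (2).
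\end{proof}

\section{Examples}

The structures in this section are all known. We use them to show where our hypotheses are needed.

\begin{example}[Generic predicates]
The expansion of a real closed field by a generic predicate is definably complete and has o-minimal open core \cite{DMS}. It has burden one \cite[Section~3.4]{DG}. So NIP cannot be replaced by $\NTP$ in Theorem~\ref{main}. The characteristic function of the predicate shows that more than one graph may be needed in Theorem~\ref{functions}.
\end{example}

\begin{example}[Dense pairs and discrete groups]
Let $K$ be the field of real algebraic numbers. The pair $\langle\R;+,\cdot,<,K\rangle$ is strongly dependent \cite{BDO} and rosy \cite{BEG}. So strong dependence cannot replace finite dp-rank in Theorem~\ref{main}. The map $a+\pi b\mapsto a$, for $a,b\in K$, has dense graph. So the restriction to generic elements in Theorem~\ref{rosy} is necessary.

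This pair satisfies only the second alternative of Corollary~\ref{trichotomy}. The structure $\langle\R;+,\cdot,<,2^\Z\rangle$ is NIP, and each of its definable sets has interior or is nowhere dense (see \cite{W}). It therefore satisfies only the first.
\end{example}

\begin{example}[Derivations]
A real closed field with a generic derivation $\partial$ is NIP and rosy, and every model of its theory has o-minimal open core \cite{FK,FKM}. For generic $x$ the pair $(x,\partial x)$ is free. So the homomorphism in Theorem~\ref{rosy} cannot be omitted when $T$ is not strong.
\end{example}

\begin{example}[Ordered groups]
The structure $\langle\R;+,<,\Q\rangle$ has dp-rank two, and the Hamel projections of \cite[Section~3.2]{DG} give dense graphs in every finite dp-rank greater than one. There are also definably complete NIP ordered groups with the exchange property which are not o-minimal \cite{BCH}, including ones of finite dp-rank \cite{Chini}. Multiplication is therefore essential in Theorems~\ref{main} and~\ref{functions}.
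\end{example}

Our results do not cover ordered fields which are not definably complete. For valued fields the direct analogue is false: Johnson \cite{J4} constructed an expansion of an algebraically closed valued field of dp-rank two which defines a set of full rank with empty interior. We close with two questions.

\begin{quest}
Is every expansion of the field $\Q_p$ of finite dp-rank $P$-minimal?
\end{quest}

\begin{quest}
Suppose that $T$ is strongly dependent and rosy. Does every definable subset of $C$ differ from a finite union of intervals by a set which is not thorn-generic?
\end{quest}

\end{document}
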